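# Nested and mixed square-root letters for 6-point QCD integrals at all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliaj, Dian and Papathanasiou recently predicted 246 letters for planar six-point processes with one off-shell leg. Twelve of them contain nested square roots, which they expected to originate in pentagon-triangle integrals. We prove that these roots do occur there, and we show that the predicted list is incomplete. For two parity-conjugate families of finite ladder integrals with massless propagators, we prove that the result is a pure polylogarithm at every loop order, and we determine exactly which letters involve the nested roots. From two loops on there are always twenty. Twelve contain one nested root, matching the predicted radicands and count. The other eight mix a nested root with a second root and are new. We give all of them in compact form and extend the result to two and three off-shell legs.

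## 1 Introduction

Knowing the letters of a family of Feynman integrals greatly simplifies the construction of its canonical differential equations [1]. For massless six-point scattering the two-loop letters are now known [2]. For six-point scattering with one off-shell leg, relevant to vector boson plus three-jet production, the best available information is the cluster-algebraic prediction of Aliaj, Dian and Papathanasiou [3]. They obtained 246 candidates by breaking the dual conformal invariance of the nine-particle alphabet of [4].

Among these candidates are 6+6 letters containing square roots $\sqrt{\Delta_\pm}$ whose radicands themselves contain a square root. Such nested roots are known from integrals with massive propagators [5], and in one such case a complete $d\log$ form has been found [6]. Ref. [3] argued that they should also appear in polylogarithmic integrals with massless propagators, but did not establish this for any integral.

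Three other lines of work are close to ours.

- Spiering, Wilhelm and Zhang [7] gave a one-fold representation of the generic two-loop pentabox, which is elliptic, and inferred its symbol from consistency conditions. Their leading singularities already take the form of a box root evaluated on a box cut. Our two-loop integral is a degeneration of theirs, though we do not use their formulas.
- The pentaladders of [8] are known at all loops. Their rungs attach to points of the pentagon, so no nested root arises.
- Letters mixing two ordinary roots occur in the nine-point double box and at five points [9, 10]. Yang [9] interpreted them as cross ratios, a viewpoint we also adopt.

In this work we determine the nested-root letters of an infinite family of six-point integrals. The answer confirms the roots of [3] and corrects its alphabet.

### 1.1 Outline of the method

We write the $L$-loop integral as a twofold integral over a plane. The integrand has a pole on a conic $Q$ and on a line $\ell$, and the nested root distinguishes their two intersection points. The pentagon subloop contributes a sum of dilogarithms whose last entries all equal one on $\ell$. This restricts the nested letters to cross ratios of a few points on $Q$. An explicit double discontinuity and the Laplace equation then show that each of these cross ratios occurs.

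### 1.2 Summary of results

Let $p_1^2=m^2$ and $p_2^2=\dots=p_6^2=0$. Let $\epsilon_{ijkl}=\mathrm{tr}(\gamma_5\slashed p_i\slashed p_j\slashed p_k\slashed p_l)$, and let $\lambda$ be the Källén function. The integrals $I_L^\pm$, defined in eq. (3.1), consist of a chiral pentagon, $L-2$ boxes and a triangle carrying $p_1$.

**The nested roots.** The radicands of [3] are $\Delta_\pm=\lambda(m^2,A_\pm,B_\pm)$, with

$$
\begin{aligned}
A_\pm&=s_{23}+\frac{s_{23}s_{45}+s_{24}s_{35}-s_{25}s_{34}\pm\epsilon_{2345}}{2s_{35}},\\
B_\pm&=s_{56}+\frac{s_{34}s_{56}+s_{35}s_{46}-s_{36}s_{45}\pm\epsilon_{3456}}{2s_{35}}.
\end{aligned}\tag{1.1}
$$

We fix one sign and write $A,B,\Delta,I_L$.

**The letters.** We need six dual points $X$, with the following data and $\Delta_X=\lambda(m^2,A_X,B_X)$.

| $X$ | $A_X$ | $B_X$ |
|---|---|---|
| $x_3$ | $0$ | $s_{12}$ |
| $x_4$ | $s_{23}$ | $s_{123}$ |
| $x_5$ | $s_{234}$ | $s_{56}$ |
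| $x_6$ | $s_{61}$ | $0$ |
| $x'$ | $\dfrac{s_{23}s_{345}}{s_{345}-s_{45}}$ | $\dfrac{s_{123}s_{345}-s_{12}s_{45}}{s_{345}-s_{45}}$ |
| $x''$ | $\dfrac{s_{234}s_{345}-s_{34}s_{61}}{s_{345}-s_{34}}$ | $\dfrac{s_{56}s_{345}}{s_{345}-s_{34}}$ |

Six letters contain the nested root alone:

$$
Y(r)=\frac{2Ar+m^2-A-B-\sqrt\Delta}{2Ar+m^2-A-B+\sqrt\Delta},\qquad r\in\{0,1,r_3,r_4,r_5,r_6\},\quad r_i=\frac{B_{x_i}-B}{A_{x_i}-A}.\tag{1.2}
$$

Four letters mix it with a second root:

$$
\nu_X=\frac{N_X-\sqrt\Delta\sqrt{\Delta_X}}{N_X+\sqrt\Delta\sqrt{\Delta_X}},\qquad X\in\{x_4,x_5,x',x''\},\tag{1.3}
$$

where $N_X=m^4-m^2(A+B+A_X+B_X)+(A-B)(A_X-B_X)$.

The *alphabet* of a function is the smallest space of $d\log$ forms whose iterated integrals span it with constant coefficients. Letters are taken up to constants and rational powers. We use throughout that iterated integrals of distinct words in independent letters are linearly independent over the algebraic functions [11].

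**Theorem.** *For every $L\ge2$ and each chirality:*

*(a) $\phi_L=\sqrt\Delta\,I_L/m^2$ is a pure multiple polylogarithm of weight $2L$.*

*(b) Its alphabet is spanned by letters free of $\sqrt\Delta$ and the ten independent letters (1.2), (1.3). All ten occur. For $L=2$ they occur only in the last entry.*

*(c) None of the ten can be written using only unnested square roots of rational functions of the Mandelstam variables.*

*(d) The eight letters $\nu_X$ of the two chiralities are independent of the 246 letters of [3].*

## 2 Kinematics

### 2.1 Dual points and the box cut

We follow the labelling of [3]. The dual points are $x_i=(i-1\,i)$ in momentum twistors, with $p_i=x_{i+1}-x_i$ for $i=2,\dots,6$. We set

$$a=x_2=(12),\qquad b=x_7=(67),\qquad c=x_9=(89),$$

where $c$ is the point at infinity. Points are null vectors in six-dimensional embedding space, and their pairing $(X,X')$ is the four-bracket. With $c$ at infinity, it is the Euclidean squared distance.

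Let $g_{ij}=(x_i,x_j)$. Then $g_{34}=g_{45}=g_{56}=0$, while $g_{35},g_{46},g_{36}$ correspond to $s_{34},s_{45},s_{345}$. The two auxiliary points are

$$x'=g_{36}x_4-g_{46}x_3,\qquad x''=g_{36}x_5-g_{35}x_6 .$$

For any point $X$ we put $A_X=(X-x_2)^2$ and $B_X=(X-x_7)^2$, which gives the table. Covariantly,

$$\Delta_X\propto\lambda\big((a,X)(b,c),\,(b,X)(a,c),\,(c,X)(a,b)\big).\tag{2.1}$$

Two points are null separated from all of $x_3,\dots,x_6$, namely $z_+=(35)$ and its parity image $z_-$. For $X=z_+$, eq. (2.1) reads

$$\lambda\big(\langle1235\rangle\langle6789\rangle,\ \langle3567\rangle\langle1289\rangle,\ \langle3589\rangle\langle1267\rangle\big).$$

This is the radicand $\Delta_+$ of [3], and parity gives $\Delta_-$.

To obtain (1.1), write $z_\pm=x_4+k$. The cut conditions are $k^2=k\cdot p_3=k\cdot p_4=0$ and $2k\cdot p_5=s_{45}$. Their solutions satisfy

$$2k\cdot p=s_{45}\frac{\langle3|p|4]}{\langle3|p_5|4]}$$

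or the conjugate relation. This equals $\mathrm{tr}[(1\pm\gamma_5)\slashed p_3\slashed p\slashed p_4\slashed p_5]/(2s_{35})$. Inserting it in $A=s_{23}+2k\cdot p_2$ and $B=s_{46}+s_{56}-2k\cdot p_6$ gives (1.1), up to the sign convention for $\gamma_5$.

From now on $z=z_+$. The other chirality follows by parity.

### 2.2 The letters as cross ratios

Define

$$h_X(t)=A_Xt^2+(m^2-A_X-B_X)t+B_X .$$

Its discriminant is $\Delta_X$, and we call its roots $t_X,\bar t_X$. One root of $h_{x_3}$ is $\infty$, and one root of $h_{x_6}$ is $0$. The roots of $h_z$ are denoted $\zeta,\bar\zeta$, with $\zeta-\bar\zeta=\sqrt\Delta/A$. Then

$$Y(t)=\frac{t-\zeta}{t-\bar\zeta},\qquad Y(\infty)=1 .$$

Expressing sums and products of roots through the coefficients gives $Y(t_X)/Y(\bar t_X)=\nu_X$. Since $h_X(\zeta)=(h_X-h_z)(\zeta)=(1-\zeta)[B_X-B-\zeta(A_X-A)]$, we also have

$$m_X:=Y(t_X)Y(\bar t_X)=\frac{h_X(\zeta)}{h_X(\bar\zeta)},\qquad m_{x_i}=Y(1)\,Y(r_i).\tag{2.2}$$

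To see how the $m_X$ are related, introduce

$$\alpha(u,v)=c+(u-1)\frac{(b,c)}{(a,b)}\,a+(v-1)\frac{(a,c)}{(a,b)}\,b .$$

Its norm and pairings are

$$
Q:=\tfrac12(\alpha,\alpha)=(uv-1)\frac{(a,c)(b,c)}{(a,b)},\qquad
\ell_X:=(\alpha,X)\propto m^2+(u-1)A_X+(v-1)B_X.\tag{2.3}
$$

On the conic $Q=0$, parametrised by $(u,v)=(t,1/t)$, we have $\ell_X\propto h_X(t)/t$. The points $t=\infty,0,1$ are $a,b,c$.

The null vectors $\alpha(\zeta,1/\zeta)$ and $\alpha(\bar\zeta,1/\bar\zeta)$ are two disjoint twistor lines meeting $z$. Any line meeting $z$ has the form $Z\wedge W$, with $Z\in z$ and $W$ defining a plane through $z$. The pairing of two such lines factorises as $\langle ZZ'\rangle[WW']$. Hence $m_X=f(Z)/g(W)$, where $f$ and $g$ are Möbius coordinates on $z$ and on its pencil of planes.

Write $f_i=f(Z_i)$ and $g_j=g(Z_j)$. For $X=x_3,x_4,x_5,x_6,x',x''$ in this order, $m_X$ equals

$$f_3/g_2,\quad f_3/g_4,\quad f_5/g_4,\quad f_5/g_6,\quad f_3/g_6,\quad f_5/g_2 .$$

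With $a,b,c,z$ fixed, the five numbers $f_i,g_j$ vary freely. So the first four ratios are algebraically independent and generate the last two. The letters $Y(0),Y(1)$ depend only on $\zeta,\bar\zeta$ and are independent of each other.

The six letters (1.2) are therefore independent. Together with (1.3), they span the same space as

$$Y(0),\quad Y(1),\quad Y(t_X),\quad Y(\bar t_X),\qquad X\in\{x_3,x_4,x_5,x_6,x',x''\}.\tag{2.4}$$

### 2.3 Independence and nesting of the roots

Let $F$ be the field of rational functions of the twistors, and $F_0$ its parity-even subfield. In the conformal frame $a=0$, $b=\infty$, eq. (2.1) becomes $(c\cdot X)^2-c^2X^2$. For $X\in\{z_\pm,x_4,x_5,x',x''\}$ this is a quadratic form in $c$ of rank three, hence irreducible.

Two such forms are proportional only if $X'\in\mathrm{span}(a,b,X)$. This is excluded in each case:

- For two of the $x$'s, because $a,b,x_3,\dots,x_6$ are generically independent.
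- For an $x$ and a $z$, because a nondegenerate three-space has no two independent orthogonal null vectors.
- For $z_+$ and $z_-$, because no nonzero combination of $a$ and $b$ is orthogonal to both $x_3$ and $x_6$.

The six radicands are thus independent modulo squares. Each $\nu_X$ is nonconstant and odd under its own root $\sqrt{\Delta_X}$, so all ten letters are independent.

Parity exchanges $\Delta_+$ and $\Delta_-$. Consequently neither $F(\sqrt\Delta)$ nor $F(\sqrt{\Delta\Delta_X})$ is normal over $F_0$. In contrast, every subfield of a field generated over $F_0$ by unnested square roots is normal, and $F$ is itself generated by one such root. Each of the ten letters generates one of these non-normal fields over $F$. This proves part (c).

Finally, let $E$ be obtained from $F$ by adjoining the square roots of all parity-even polynomials of degree at most two in the embedding vector $c$. If such a polynomial vanished on $\Delta_+=0$, it would also vanish on $\Delta_-=0$, which its degree forbids. Thus $\sqrt\Delta\notin E$. We call elements of $E$ *plain*; this is the meaning of "free of $\sqrt\Delta$" in the theorem.

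## 3 A twofold representation of the ladders

The integrals are

$$
I_L^\pm=\int\prod_{j=1}^L\frac{d^4y_j}{\pi^2}\;
\frac{g_{35}g_{46}\,(y_1,z_\mp)}{(z_+,z_-)\prod_{i=3}^6(y_1,x_i)}
\left[\prod_{j=2}^L\frac{(a,b)}{(y_{j-1},y_j)(y_j,a)(y_j,b)}\right]\frac1{(y_L,c)},\tag{3.1}
$$

with the chiral numerator of [12]. For $L=2$ this is the pentagon-triangle with $p_1$ on the triangle, one of the two topologies proposed in [3].

As usual, we define (3.1) by Feynman parameters in the region of positive twistors, and elsewhere by continuation. We integrate loop by loop as in [13], using

$$\int\frac{d^4y}{\pi^2}\frac1{(y,W)^4}=\frac1{6\,Q(W)^2},\qquad Q(W)=\tfrac12(W,W).\tag{3.2}$$

### 3.1 The rungs

Apply (3.2) to one rung and integrate the Feynman parameter of the null point $y'$. Adding positive multiples of $a$ and $b$ to $\alpha(u,v)$ just increases $u$ and $v$, so

$$
\int\frac{d^4y}{\pi^2}\frac{(a,b)}{(y,a)(y,b)(y,\alpha(u,v))(y,y')}
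=\int_u^\infty\!\!\int_v^\infty\frac{du'\,dv'}{(u'v'-1)\,(y',\alpha(u',v'))}.
$$

We start from $c=\alpha(1,1)$ and iterate. The $L-1$ rungs become a single massive propagator $1/(y_1,\alpha(u,v))$, integrated against $K_L\,du\,dv/(uv-1)$, where

$$K_2=1,\qquad K_{L+1}(u,v)=\int_1^u\!\!\int_1^v\frac{K_L(u',v')\,du'\,dv'}{u'v'-1}.$$

The measure is $d\log u'\wedge d\log(u'v'-1)$. Integrating first in $v'$ and then in $u'$ shows that $K_L$ is pure of weight $2L-4$, with letters

$$u,\quad v,\quad u-1,\quad v-1,\quad uv-1.\tag{3.3}$$

### 3.2 The pentagon

Write $\ell_i=\ell_{x_i}$. Differentiate (3.2) along $z_-$, which is orthogonal to $x_3,\dots,x_6$. The remaining loop becomes

$$
\frac{2g_{35}g_{46}\,\ell_{z_-}}{(z_+,z_-)}\int_{\beta_i>0}\frac{d^4\beta}{\big[(1,\beta_3,\beta_4)M(1,\beta_5,\beta_6)^T\big]^3},\qquad
M=\begin{pmatrix}Q&\ell_5&\ell_6\\ \ell_3&g_{35}&g_{36}\\ \ell_4&0&g_{46}\end{pmatrix}.
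$$

By the Schur complement formula, $\det M$ is $g_{35}g_{46}$ times the norm $Q$ of the projection of $\alpha$ onto $\mathrm{span}(z_+,z_-)$. That is,

$$\det M=g_{35}g_{46}\,\ell_{z_+}\ell_{z_-}/(z_+,z_-).$$

The pentagon therefore equals $\Lambda/\ell_z$, where $\Lambda=2\det M\int d^4\beta\,[\cdots]^{-3}$ is an Aomoto dilogarithm [14].

Rescaling rows and columns turns the rows of $M$ into $(N,1,V)$, $(U,1,1)$, $(1,0,1)$, with

$$U=\frac{g_{46}\ell_3}{g_{36}\ell_4},\qquad V=\frac{g_{35}\ell_6}{g_{36}\ell_5},\qquad N=\frac{g_{35}g_{46}Q}{g_{36}\ell_4\ell_5}.$$

The determinant is then $1-U-V+N$. The integrals over $\beta_5,\beta_6,\beta_4$ are elementary and leave

$$
\begin{aligned}
\Lambda&=\int_{\beta=0}^\infty d\log\frac{V-N+(1-U)\beta}{1+\beta}\;\log\frac{V+\beta}{N+U\beta}\\
&=\log U\log V+\mathrm{Li}_2(1-U)+\mathrm{Li}_2(1-V)\\
&\quad-\mathrm{Li}_2\Big(1-\frac NU\Big)-\mathrm{Li}_2\Big(1-\frac NV\Big)+\mathrm{Li}_2\Big(1-\frac N{UV}\Big).
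\end{aligned}\tag{3.4}
$$

At $N=0$ this is the known chiral pentagon [8, 12].

Set $\rho_{ij}=g_{ij}Q/(\ell_i\ell_j)$, and define the conics $C_{ij}=\ell_i\ell_j-g_{ij}Q$. Differentiating (3.4) gives

$$d\Lambda=\log\rho_{35}\,d\log S_{35}+\log\rho_{46}\,d\log S_{46}-\log\rho_{36}\,d\log S_{36},\tag{3.5}$$

where

$$
\begin{aligned}
S_{35}&=\frac{U-N}{1-V}=\frac{g_{46}C_{35}}{\ell_4\ell_{x''}},\qquad
S_{46}=\frac{V-N}{1-U}=\frac{g_{35}C_{46}}{\ell_5\ell_{x'}},\\
S_{36}&=\frac{UV-N}{(1-U)(1-V)}=\frac{g_{35}g_{46}C_{36}}{\ell_{x'}\ell_{x''}}.
\end{aligned}
$$

On $\ell_z=0$ the determinant vanishes, so $N=U+V-1$. This gives the property on which the proof rests:

$$S_{35}=S_{46}=S_{36}=1\quad\text{on}\quad\ell_z=0.\tag{3.6}$$

Put $\ell=u+\zeta\bar\zeta v-\zeta-\bar\zeta$, which is proportional to $\ell_z$. Collecting the factors,

$$
\boxed{\ \phi_L=\int_1^\infty\!\!\int_1^\infty\omega\,K_L\,\Lambda,\qquad
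\omega=\frac{(\zeta-\bar\zeta)\,du\wedge dv}{(uv-1)\,\ell}=d\log Y(u)\wedge d\log\frac{uv-1}{\ell}\ }\tag{3.7}
$$

The integral converges absolutely, because $K_L$ and $\Lambda$ have only logarithmic singularities at the boundary of the quadrant.

### 3.3 Reduction to polylogarithms

We cut (3.7) off to a rectangle $R=[u_0,u_1]\times[v_0,v_1]$ and treat the four endpoints as further parameters, adjoined to $F$. We may take $R$ small and away from all singular curves, and continue analytically afterwards.

**Lemma.** *Consider a family of lines, including the sides of $R$, and smooth conics, all the conics passing through one point $O$. Let $\mathbb K$ be a field over which the curves, their intersection points and $O$ are defined. Let $\varpi$ be a rational two-form over $\mathbb K$ with poles on the curves. Let $G$ be a pure polylogarithm of weight $w$ whose letters are equations of the curves or elements of $\mathbb K$.*

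*Then $\int_R\varpi\,G$ is a $\mathbb K$-linear combination of multiple polylogarithms with arguments in $\mathbb K$. It is pure of weight $w+2$ if $\varpi$ is a rational combination of forms $d\log f\wedge d\log g$. This holds in particular if $\varpi$ has simple poles with normal crossings and rational double residues.*

*Proof.* Choose coordinates $(s,t)$ in which $t$ labels the lines through $O$. Each curve is either $t=\text{const}$ or a graph $s=\rho(t)$ with $\rho\in\mathbb K(t)$. The zeros and poles of the differences $\rho-\rho'$ come from intersection points and from directions at $O$. They therefore lie in $\mathbb K\cup\{\infty\}$.

Take the primitive in $s$ that vanishes on one side of $R$, and integrate it around $\partial R$. Both steps involve only hyperlogarithms with linear denominators, so the standard integration algorithm applies [15]. Under the last hypothesis, partial fractions in $s$ write $\varpi$ as a sum of terms $d\log(s-\rho)\wedge\theta(t)$, where $\theta$ has simple poles with rational residues. Each integration then raises the weight by one. ∎

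Each term of (3.4) involves at most one conic $C_{ij}$ besides $Q$, so we may take $O\in C_{ij}\cap Q$. The curves involved are $\ell$, $Q$, $C_{ij}$, the lines $\ell_X$, and the *fixed lines*: constant $u$, constant $v$ and the line at infinity.

**All their intersection points are plain, except $\ell\cap Q$.** There are three cases to check.

- The set $C_{ij}\cap Q$ lies on $\ell_i\ell_j=0$.
- By (3.6), $C_{ij}\cap\ell$ lies on two of the lines $\ell_X$.
- A line other than $\ell$ is a two-plane in $\mathrm{span}(a,b,c)$ whose bivector is at most linear in $c$. The discriminant of $Q$ or $C_{ij}$ on it is therefore parity even and of degree at most two in $c$.

The lemma now applies with $\mathbb K=E(\sqrt\Delta)$. We send $u_0,v_0\to1$ and $u_1,v_1\to\infty$ one at a time. A finite limit of a pure polylogarithm is again pure, and its letters are the leading coefficients of the original ones [15]. This proves part (a).

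Plain letters remain plain in these limits, because the leading coefficient of an allowed radicand is again an allowed radicand.

## 4 No further nested letters

We now show that every letter of $\phi_L$ is a product of plain letters and the letters (2.4). In this section $d$ acts on the parameters as well as on $u,v$. The sign $\equiv$ means equality up to terms with two or more parameter differentials.

### 4.1 A closed set of integrals

Put $q=uv-1$ and introduce the coordinates

$$\xi=\frac{u+\zeta^2v-2\zeta}{\ell},\qquad\eta=\frac{u+\bar\zeta^2v-2\bar\zeta}{\ell},\qquad\xi\eta-1=\frac{(\zeta-\bar\zeta)^2q}{\ell^2}.$$

In these coordinates $\ell=0$ is the line at infinity, and on the conic $\xi=1/\eta=Y(t)$. We extend $\omega$ to the closed form

$$\Omega=d\log\xi\wedge d\log(\xi\eta-1)=\frac{d\xi\wedge d\eta}{\xi\eta-1}.$$

It also satisfies

$$\Omega\equiv d\log(u-\zeta)\wedge d\log\frac{\bar\zeta q}{\ell}-d\log(u-\bar\zeta)\wedge d\log\frac{\zeta q}{\ell}+d\log\ell\wedge d\log\frac\zeta{\bar\zeta}.\tag{4.1}$$

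Indeed, the right-hand side has no residue at $u=\zeta$ or $u=\bar\zeta$. The two sides have equal residues on $q=0$. They also have equal residues on $\ell=0$, where $\xi/\eta=-(\zeta/\bar\zeta)Y(u)$.

Let $\mathcal V$ be the span of $\Omega$ and the forms $d\log f\wedge d\log g$, with $f,g$ taken from (3.3) and $\ell$. For $\Phi\in\mathcal V$ and a pure function $k(u,v)$ with letters (3.3), define

$$J[\Phi,k]=\int_Rk\,\Lambda\,\Phi .$$

These functions are pure by the lemma, and $\phi_L$ is the limit of $J[\Omega,K_L]$. Stokes' theorem gives, up to orientation signs,

$$dJ[\Phi,k]=\int_R\Lambda\,dk\wedge\Phi+\int_Rk\,d\Lambda\wedge\Phi+\int_{\partial R}k\,\Lambda\,\Phi.\tag{4.2}$$

We treat the three terms in turn.

### 4.2 Differentiating the ladder kernel

Write $dk=\sum_\mu k_\mu\,d\log\mu$, with $\mu$ in (3.3). To reduce $d\log\mu\wedge\Phi$ we use (4.1) and apply

$$d\log(s-r)\wedge d\log(s-r')=d\log\frac{s-r}{s-r'}\wedge d\log(r-r')\tag{4.3}$$

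first with $s=v$ and then with $s=u$. The pairwise resultants in $v$ of $Z\in\{v,v-1,q,\ell\}$ have their zeros at

$$u=r\in\{0,\ 1,\ \zeta,\ \bar\zeta,\ \zeta+\bar\zeta,\ \zeta+\bar\zeta-\zeta\bar\zeta\}.$$

Every difference of these values is a product of $\zeta,\bar\zeta,1-\zeta,1-\bar\zeta$ and factors whose squares are symmetric in $\zeta,\bar\zeta$. Hence

$$d\log\mu\wedge\Phi\equiv\sum_ld\log l\wedge\Phi_l .$$

Here the $l$ can be chosen independent, each being plain or equal to $Y(0)$ or $Y(1)$. Each $\Phi_l$ is a combination of the forms $d\log(u-r)\wedge d\log Z$.

The left-hand side has no poles on the last four lines $u=r$. By independence of the $l$, neither does any $\Phi_l$. On each of these lines only one pair of the curves $Z$ meets: $\ell$ meets $q$, $q$, $v$ and $v-1$, respectively. So these values of $r$ enter only through the corresponding forms $d\log(u-r)\wedge d\log(Z/\ell)$.

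At fixed parameters all such forms lie in $\mathcal V$. The difference of the forms for $r=\zeta$ and $r=\bar\zeta$ is $\omega$. Their sum and the other two forms reduce by (4.3) to combinations of $d\log f\wedge d\log g$.

The first term of (4.2) is therefore a sum of terms $J[\Phi_l,k_\mu]\,d\log l$, with $k_\mu$ of lower weight than $k$.

### 4.3 Differentiating the pentagon

Let $S$ be one of the functions in (3.5). By (3.6), the form $d\log S\wedge\Phi$ has no pole on $\ell=0$.

If $\Phi=d\log f\wedge d\log g$, this form is defined over $F$. Since $\ell$ is absent from its poles, the lemma applies with $\mathbb K=E$. The result is a combination of plain polylogarithms with plain one-forms as coefficients.

Now let $\Phi=\Omega$. In the coordinates $\xi,\eta$, the line $\ell_X$ has the equation

$$\hat\ell_X=\xi+m_X\eta-Y(t_X)-Y(\bar t_X)=0 .$$

If $S\propto C_{ij}/(\ell_X\ell_{X'})$, then (3.6) forces

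$$S=\frac{\hat\ell_i\hat\ell_j-\kappa(\xi\eta-1)}{\hat\ell_X\hat\ell_{X'}},\qquad\kappa=m_{x_i}+m_{x_j}-m_X-m_{X'},\qquad m_{x_i}m_{x_j}=m_Xm_{X'} .$$

Thus $S$ depends on the kinematics only through eight of the values (2.4), subject to one monomial relation. We eliminate one of them and call the others $Y_1,\dots,Y_7$. Since $\Omega$ contains only $d\xi\wedge d\eta$,

$$d\log S\wedge\Omega=\sum_{n=1}^7d\log Y_n\wedge\varpi_n,\qquad\varpi_n=\frac{\partial\log S}{\partial\log Y_n}\,\Omega .$$

The form $\varpi_n$ has simple poles on $Q,C_{ij},\ell_X,\ell_{X'}$, which cross normally, and none on $\ell$. Its residue along one of the last three curves can have poles only where that curve meets $Q$ or $\ell$. The double residues are as follows:

- At a point of $Q$ with $\xi=Y(t)$, the double residue is $\pm\partial\log Y(t)/\partial\log Y_n$.
- At a point of $\ell$ with $\xi/\eta=-m_X$, it is $\pm\partial\log m_X/\partial\log Y_n$, and likewise for $X'$.

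All of these are integers, and all the points are plain. A two-form on the projective plane with poles on these rational curves is fixed by its double residues, so $\varpi_n$ is defined over $E$.

By the lemma, $\int_Rk\log\rho_{ij}\,\varpi_n$ is a pure polylogarithm with plain letters. It multiplies $d\log Y_n$.

### 4.4 The boundary and the induction

For $\Phi=d\log f\wedge d\log g$, the boundary term is plain in the same sense as above.

For $\Phi=\Omega$, each side of $R$ lies on a line that meets $Q$ at two points. These are $(t,t')=(u_i,0)$ or $(1/v_i,\infty)$. On such a line $\xi\eta-1=-(\xi/Y(t)-1)(\xi/Y(t')-1)$, so

$$\Omega=\sum_{\tau=t,t'}d\log Y(\tau)\wedge d\log\big(\xi/Y(\tau)-1\big).$$

Along the side, the last factor has its poles at plain points. We again obtain plain pure functions multiplying $d\log Y(\tau)$.

Altogether,

$$dJ[\Phi,k]=\sum J[\Phi_l,k_\mu]\,d\log l+\sum_\tau G_\tau\,d\log Y(\tau)+\Theta .$$

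The $G_\tau$ are pure and plain. The index $\tau$ runs over the points in (2.4) and $u_i,1/v_i$. The remainder $\Theta$ consists of plain polylogarithms times plain one-forms.

Since $J$ is pure, $\Theta$ is also a sum of iterated integrals times $d\log$ forms. By linear independence, these $d\log$ forms are even under $\sqrt\Delta\to-\sqrt\Delta$, and so come from plain letters.

Induction on the weight of $k$ shows that the only non-plain letters needed for $J$ are the $Y(\tau)$. When the cutoffs are removed, $Y(u_i)$ and $Y(1/v_i)$ tend to $Y(0)$, $Y(1)$ or $1$. This proves the upper bound in part (b).

For $L=2$ we have $k=1$, so the first sum is absent. The nested letters then appear only in the last entry.

## 5 All ten letters occur

### 5.1 Two loops

A discontinuity of $\phi_2$ has its alphabet inside that of $\phi_2$, provided we use a multiple of the loop that returns every letter to its branch. We take two discontinuities near the boundary $\langle2345\rangle=\langle6789\rangle=0$ of the positive region, where the other brackets remain positive.

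**The discontinuity in $g_{35}=\langle2345\rangle$.** Both $V$ and $N/U$ equal $g_{35}$ times functions that are bounded on the integration domain. In (3.4) we use

$$\mathrm{Li}_2(1-x)=\zeta_2-\mathrm{Li}_2(x)-\log x\log(1-x)$$

for these two arguments. This gives $\Lambda=\log g_{35}\,\log S_{35}$ plus terms holomorphic at $g_{35}=0$. The discontinuity is therefore proportional to $\int\omega\log S_{35}$.

**The discontinuity in $(b,c)=\langle6789\rangle$.** Use projective coordinates $\alpha=\alpha_aa+\alpha_bb+\alpha_cc$. Then $\omega\propto d^2\alpha/(Q\ell_z)$ and

$$Q=\alpha_a\big[(a,b)\alpha_b+(a,c)\alpha_c\big]+(b,c)\,\alpha_b\alpha_c .$$

As $(b,c)\to0$, an arc of the conic approaches the edge $\alpha_a=0$. For small $g_{35}$, the function $\log S_{35}$ is holomorphic near this edge. Integrating over $\alpha_a$ gives $\log(b,c)$ times the residue on the arc, plus holomorphic terms.

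The arc runs from $b$ to $c$, that is from $t=0$ to $t=1$. So the double discontinuity is proportional to

$$D=\int_{t=0}^1d\log Y(t)\,\log\sigma(t),\qquad\sigma=S_{35}\big|_{Q=0}\propto\frac{h_{x_3}h_{x_5}}{h_{x_4}h_{x''}} .$$

Let $P$ run over the eight roots of these four polynomials, with $e_P=+1$ for the numerator and $e_P=-1$ for the denominator. By (3.6), $\sigma=1$ at $Y=0$ and at $Y=\infty$. Hence

$$\sigma=\prod_P\Big(1-\frac{Y}{Y(P)}\Big)^{e_P},\qquad\prod_PY(P)^{e_P}=1 .$$

Up to $i\pi$ terms,

$$D=\sum_Pe_P\Big[\mathrm{Li}_2\frac{Y(0)}{Y(P)}-\mathrm{Li}_2\frac{Y(1)}{Y(P)}\Big].$$

We have $\frac{Y(P)-Y(1)}{Y(P)-Y(0)}=(1-1/P)\,\frac{\bar\zeta}{\bar\zeta-1}$. The last factor drops out of the sum over $P$, because $\sum e_P=0$ and $\prod Y(P)^{e_P}=1$. The symbol of $D$ is

$$\mathcal S(D)=\sum_{P\ne\infty}e_P\Big(1-\frac1P\Big)\otimes\frac{Y(1)}{Y(P)}+\frac{s_{12}s_{45}}{s_{123}s_{345}}\otimes\frac{Y(1)}{Y(0)},\tag{5.1}$$

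where the first entry of the last term is $\sigma(0)$.

The eight first entries of (5.1) are multiplicatively independent. The ratios $(1-1/t_X)/(1-1/\bar t_X)$ for $X=x_4,x_5,x''$ are nonconstant and odd under three independent roots. The products $(1-1/t_X)(1-1/\bar t_X)=m^2/B_X$ and $\sigma(0)$ are

$$\frac{m^2}{s_{12}},\quad\frac{m^2}{s_{123}},\quad\frac{m^2}{s_{56}},\quad\frac{m^2(s_{345}-s_{34})}{s_{56}s_{345}},\quad\frac{s_{12}s_{45}}{s_{123}s_{345}},$$

which are visibly independent. So every second entry of (5.1) belongs to the alphabet of $\phi_2$.

The integral is symmetric under the flip $a\leftrightarrow b$, $x_3\leftrightarrow x_6$, $x_4\leftrightarrow x_5$, which acts as $t\to1/t$. The flip supplies $Y(1)/Y(\infty)=Y(1)$ and the letters associated with $x_6$ and $x'$. Thus all of (2.4) occurs at two loops.

### 5.2 Higher loops

The point $c$ is unconstrained and attaches to a single propagator. In the frame $a=0$, $b=\infty$, the usual ladder equation [16] reads

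$$\Box_cI_L=-\frac4{c^2}\,I_{L-1}.$$

Differentiation creates no new letters. Hence $\phi_{L-1}$ is a combination, with algebraic coefficients, of iterated integrals in the alphabet of $\phi_L$. It is also pure, so by linear independence its alphabet lies in that of $\phi_L$.

The ten letters therefore occur for every $L\ge2$. This completes part (b).

### 5.3 Comparison with the cluster-algebraic prediction

Up to squares and an evident misprint in $t_5$, the radicands $\Delta_{x_4},\Delta_{x_5},\Delta_{x'},\Delta_{x''}$ are $D_4,D_3,t_5,t_9$ of [3]. All the roots in our ten letters are thus present in that prediction.

However, each letter of [3] is rational in twistors or contains exactly one of eleven roots. Nine of the radicands belong to subkinematics, so they cannot contain the factor $\Delta_+$, which depends on all the dual points. The letters of [3] that are odd under $\sqrt{\Delta_+}$ therefore lie in $F(\sqrt{\Delta_+})$. They are even under $\sqrt{\Delta_X}\to-\sqrt{\Delta_X}$, whereas $\nu_X$ is odd. The same holds for $\Delta_-$, which proves part (d).

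The integrals $I_2^\pm$ are finite members of the planar two-loop six-point one-mass family. They are thus combinations, with algebraic coefficients, of the $\epsilon$-expansion coefficients of its master integrals. **Any canonical $d\log$ system for this family must contain our twenty letters, including eight beyond the 246 of [3].**

### 5.4 More off-shell legs

Let $p_2$, $p_6$ or both be off shell, and let $n$ be the number of these additional masses. The data change as follows:

- In the fractions of (1.1), $s_{ij}$ is read as $2p_i\cdot p_j$.
- In the table, $A_{x_3}=p_2^2$ and $B_{x_6}=p_6^2$.
- The entries for $x'$ and $x''$ follow by linearity from their definitions.

Sections 3 and 4 never used $p_2^2=p_6^2=0$, and the arguments of section 2 carry over unchanged. The only difference is that $\Delta_{x_3}$ or $\Delta_{x_6}$ is no longer a square, so $\nu_{x_3}$ or $\nu_{x_6}$ becomes independent.

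In (5.1), a finite root may replace $P=\infty$, and

$$\sigma(0)=\frac{s_{12}s_{45}s_{56}}{s_{123}(s_{56}s_{345}-s_{34}p_6^2)} .$$

The first entries remain independent, and the argument applies equally to the flipped configuration. Parts (a)–(c) therefore hold with exactly $10+n$ nested letters per chirality: (1.2), (1.3), and one further $\nu_X$ for each added mass.

## 6 Conclusions and Outlook

We have shown that the nested roots predicted in [3] occur in finite polylogarithmic integrals with massless propagators, and that they cannot be denested. For the ladders (3.1), the letters involving these roots are the same twenty at every loop order from two on. Eight of them lie outside the cluster-algebraic alphabet. We also obtained the corresponding letters for six-point kinematics with two and three off-shell legs.

Our results have three limits. We have not listed the plain letters of the ladders, nor treated the other six-point one-mass topologies. Our single-root letters agree with those of [3] in their radicands and their number, but we have not compared them individually with its ancillary files. Finally, we have not determined whether the mixed letters survive in complete amplitudes.

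A natural next step is to look for a cluster-algebraic origin of the letters $\nu_X$. Each is a cross ratio of two pairs of conjugate roots, which suggests combining two infinite mutation sequences of $Gr(4,9)$.
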